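\documentclass[prl,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\title{A cube law for the tails of the Kardar-Parisi-Zhang height distribution in $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tails of the height distribution of the Kardar-Parisi-Zhang (KPZ) equation in $2+1$ dimensions, with flat initial condition and short-range noise, are studied analytically. At any coupling and with no scaling hypothesis, the logarithmic cost of a downward deviation is proved to be the cube of the cost of an equal upward deviation, up to a factor $t^{o(1)}$. If the roughness grows as $t^\beta$, as measured in thin films, the law holds up to constants for the scaled distribution itself. The tail exponents are then $1/(1-\beta)$ and $3/(1-\beta)$, and the skewness stays above a positive constant. Under that growth law, the distribution used to identify KPZ growth in experiments is therefore neither Gaussian nor of Gumbel type.
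\end{abstract}

\maketitle

Fluctuations of growing surfaces fall into a few universality classes. The most studied one is described by the Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ}
\begin{equation}
\partial_t h=\nu\nabla^2h+\frac{\lambda}{2}(\nabla h)^2+\eta(x,t).
\end{equation}
In $1+1$ dimensions, the right and left tails of its long-time height distribution (HD) have exponents $3/2$ and $3$ \cite{CG}. In $2+1$ dimensions the HD is known from simulations \cite{healy,OAF}. For a $d$-dimensional substrate with growth exponent $\beta$, scaling arguments predict the exponent $1/(1-\beta)$ on the right \cite{HHZ} and $(d+1)/(1-\beta)$ on the left \cite{MG,KK,HHT}. Rigorous results without integrability are narrower. Ganguly and Hegde \cite{GH} obtained the exponents $3/2$ and $3$ for planar last passage percolation, assuming curvature and concentration on the scale $t^{1/3}$. Ben-Ari \cite{BA} estimated the lower deviations of lattice polymers that are proportional to $t$. We know of no published proof of the predicted tails in $2+1$ dimensions.

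The question matters for thin films, where distributions are used to identify the universality class. Almeida, Ferreira, Oliveira and Aar\~ao Reis \cite{Almeida} found $\beta=0.24(4)$ and skewness $S=0.34(1)$ in CdTe films, and matched their HD to a generalized Gumbel curve fitted to simulations. Organic films gave similar agreement with KPZ numerics \cite{HHP}. Here we derive exact properties of the HD on which such comparisons rest.

We choose units with $\nu=1/2$ and $\lambda=1$ (for $\lambda<0$ the two tails are exchanged), and start from $h=0$ on the plane. The noise is the spatial convolution $\eta=\varphi*\xi$ of a space-time white noise $\xi$ with a smooth $\varphi\ge0$ supported in $|x|\le1/2$. Its strength $D=\int\varphi^2>0$ is arbitrary. Let $h_t$ be the height at a point, $W(t)^2=\Var\,h_t$ the squared roughness, and $v=\lim\av{h_t}/t$ the growth velocity. The costs of upward and downward deviations are
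\begin{equation}
I_\pm(H)=-\ln P[\pm(h_t-vt)\ge H].
\end{equation}
Below, $c$ and $C$ are positive constants that may change from line to line, and $\asymp$ means equality up to such factors.

\emph{Result 1.} For every $\varepsilon>0$ there is $t_0$ such that, for all $t\ge t_0$ and $0<H\le t$,
\begin{equation}
t^{-\varepsilon}\le\frac{1+I_-(H)}{[1+I_+(H)]^3}\le t^{\varepsilon}.
\label{R1}
\end{equation}

\emph{Result 2.} Suppose that $W(t)\asymp t^\beta$ for $t\ge1$, with $\beta>0$. Then $|\av{h_t}-vt|\le CW$, and there is $s_0$ such that, for $s\ge s_0$ and $t\ge t_0(s)$,
\begin{equation}
I_+(sW)\asymp s^{1/(1-\beta)},\qquad I_-(sW)\asymp s^{3/(1-\beta)},
\label{R2}
\end{equation}
with constants independent of $s$ and $t$. Moreover, the skewness of $h_t$ satisfies $\liminf_{t\to\infty}S(t)>0$.

The proofs use the directed polymer representation. After a time reversal, and up to a term linear in $t$,
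\[
h_t=\ln \mathrm{E}\exp\int_0^t\eta(X_u,u)\,du,
\]
where $\mathrm E$ averages over a Brownian path $X$ started at the origin. The point-to-point partition function is $Z_T(x,y)=p_T(x-y)e^{L_T(x,y)}$, with $p_T$ the heat kernel. The law of $\eta$ is invariant under deterministic time-dependent translations (Galilean invariance), so the law of $L_T$ does not depend on $x$ and $y$.

The logarithm $F$ of any partition function of duration $T$ is a convex nondecreasing functional of $\xi$, with $\Var\,F\le DT$. Sums, averages and conditional expectations preserve convexity. We use four facts about Gaussian measures, which extend to white noise by conditioning on finitely many cell averages.

(i) For convex $F$, the function $m_F(\theta)=\theta^{-1}\ln\av{e^{\theta F}}$, with $m_F(0)=\av F$, is convex on the real line \cite{Chen}. Since $m_F'(0)=\Var\,F/2$, for $\theta,y>0$ we have
\begin{equation}
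\av F\ge2m_F(\theta/2)-m_F(\theta),\quad
\Var\,F\le\frac{2[m_F(\theta)-\av F]}{\theta},\quad
P(F\le\av F-y)\le e^{-y^2/(2\Var F)}.
\label{chen}
\end{equation}

(ii) For convex $F$, $\Phi^{-1}(P(F\le y))$ is concave in $y$, where $\Phi$ is the normal distribution function \cite{Ehrhard}.

(iii) Decreasing events are positively correlated \cite{Harris}.

(iv) Shifting $\xi$ by a function $u$ turns an event of probability at least $1/2$ into one of probability at least $\Phi(-\|u\|_2)\ge ce^{-\|u\|_2^2}$ (Cameron-Martin formula).

We also switch the noise off during $n$ unit time intervals, which turns a partition function $Z$ into $Z^{\rm off}$. The average of $Z$ over the removed noise is $e^{Dn/2}Z^{\rm off}$, so
\begin{equation}
\av{Z^\theta}\le e^{\theta Dn/2}\av{(Z^{\rm off})^\theta},\qquad 0<\theta\le1.
\label{off}
\end{equation}

Both tails will be expressed through one height scale, which is defined without reference to exponents. Write $h_{T+T'}=h_T+\ln\int\mu(dy)e^{h'(y)}$. Here $\mu$ is the polymer endpoint law at time $T$, and $h'(y)$ is distributed as $h_{T'}$ and independent of the past. Jensen's inequality shows that $m_{h_T}(\theta)$ is superadditive in $T$ for $0\le\theta\le1$. Thus $m_{h_T}(\theta)/T$ converges to its supremum, which we call $v+\Delta(\theta)$. The same inequality applied to $e^{h_T}=\int p_T(y)e^{L_T(0,y)}dy$ gives
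\begin{equation}
0\le m_{L_T}(\theta)\le m_{h_T}(\theta)\le T[v+\Delta(\theta)].
\label{up}
\end{equation}
The function $\Delta$ is convex and nondecreasing, with $\Delta(0)=0$. It is continuous because the convex functions $m_{h_T}/T$ are uniformly bounded on $[0,2]$. Define
\begin{equation}
\gamma(T)=\min_{0<\theta\le1}\Big[T\Delta(\theta)+\frac1\theta\Big],\qquad
\delta(T)=\sup_{T'\le T}\big[vT'-\av{L_{T'}}\big],\qquad A=\gamma+\delta .
\end{equation}
Replacing $\theta$ by $\theta/\sqrt K$ and using convexity, we find
\begin{equation}
1\le\gamma(T)\le\gamma(KT)\le\sqrt K\,\gamma(T),\qquad K\ge1.
\label{sqrt}
\end{equation}
Hence the equation
\begin{equation}
H=N\gamma(t/N)
\end{equation}
defines an increasing function $N(H)$. It counts the time blocks that must each gain a typical amount to produce the deviation $H$. We will show that $I_+$ behaves as $N$ and $I_-$ as $N^3$.

One bound is immediate. The minimizer $\theta$ for $\gamma(t/N)$ satisfies $t\Delta(\theta)\le H$ and $\theta\ge N/H$. Chernoff's bound with parameter $\theta/2$ and Eq.~(\ref{up}) give
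\begin{equation}
I_+\ge N/4.
\label{pluslow}
\end{equation}

The other bounds require control of the polymer's wandering. For $F=h_T$ or $L_T$, write $e^F=Z^{\rm in}+Z^{\rm out}$, according to whether the path stays within distance $\rho$ of its Brownian mean (the origin or the chord). Then
\begin{equation}
\av{(Z^{\rm out})^\theta}\le Ce^{-c\theta\rho^2/T}\av{e^{\theta F}},\qquad 0<\theta\le1.
\label{tube}
\end{equation}
To prove this, let $Q$ be plus or minus a coordinate increment of the centered path over a dyadic interval of length $2^{-j}T$. A path that leaves the tube has some $Q>\rho2^{-j/4}/10$. Inserting $e^{\kappa Q}$ in the path integral multiplies it by $e^{\kappa^2\Var Q/2}$ and shifts the path deterministically. By Galilean invariance, the paths with $Q>y$ therefore have $\theta$th moment at most $e^{-\theta y^2/(2\Var Q)}\av{e^{\theta F}}$. Now use $\Var\,Q\le2^{-j}T$ and the subadditivity of $x^\theta$, and sum over the $4\cdot2^j$ increments at each level $j\ge0$. This gives Eq.~(\ref{tube}), which is trivial if $\theta\rho^2<T$.

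Let $L_T^{\rm in}$ be the point-to-point free energy in the tube with $\rho^2=C_0T\gamma(T)$, for a large constant $C_0$. Let $\theta$ be the minimizer for $\gamma(T)$. For $F=h_T$ or $L_T^{\rm in}$, Eqs.~(\ref{up}) and (\ref{tube}) give $m_F(\theta)\le vT+\gamma$ and $m_F(\theta/2)\ge vT-\delta-2\gamma$. Equation~(\ref{chen}) then yields
\begin{equation}
\av{(F-vT)^2}\le CA(T)^2.
\label{second}
\end{equation}

Next we bound the mean correction $\delta$ by $\gamma$, in the spirit of Alexander's estimates \cite{Alexander}. Let $B$ be a square of side $r$ and center $x_B$. Let $f\ge0$ be independent of the noise in a time slab of duration $\sigma\ge1$. Jensen's inequality for the average over that noise gives
\begin{equation}
\Big\langle\ln\int_BZ_\sigma(x_B,x)f(x)dx\Big\rangle\ge\ln\int_Bf+v\sigma-\mathcal E,\qquad
\mathcal E=\delta(\sigma)+\ln(2\pi\sigma)+\frac{r^2}{4\sigma}.
\label{glue}
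\end{equation}
Take $T\ge3\sigma$, tile the plane with squares of side $r=\sqrt{\sigma/\theta}$, and set $U_{BB'}=\int_B\int_{B'}Z_{T-2\sigma}$. Attaching one slab at each end by Eq.~(\ref{glue}), and summing the Gaussian factors $p_T^\theta$, we obtain
\[
\sum_{B'}\av{U_{BB'}^\theta}\le C\frac T\sigma\,e^{2\theta(\mathcal E-v\sigma)}\av{e^{\theta L_T}}.
\]
Consider $n$ periods, each made of a noiseless unit interval followed by a slab of duration $T-2\sigma$. Bound $p_1$ between two squares by its maximum. The $\theta$th powers of these maxima have a bounded sum over the second square, since $\theta r^2\ge1$. Subadditivity of $x^\theta$ gives $\av{(Z^{\rm off})^\theta}\le(C\sum_{B'}\av{U_{BB'}^\theta})^n$. Using Eq.~(\ref{off}) and letting $n\to\infty$,
\begin{equation}
m_{L_T}(\theta)\ge vT+(T-2\sigma)\Delta(\theta)-2\delta(\sigma)-C\ln(2\sigma)-\frac C\theta\ln\frac T\sigma .
\label{low}
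\end{equation}
Insert Eq.~(\ref{low}) at $\theta/2$ and Eq.~(\ref{up}) at $\theta$ into the first inequality of Eq.~(\ref{chen}), with $\theta$ the minimizer for $\gamma(T)$. The result is
\begin{equation}
\delta(T)\le C\gamma(T)\ln\frac T\sigma+4\delta(3\sigma)+C\ln(2\sigma),\qquad T\ge3\sigma\ge3.
\label{rec}
\end{equation}
The choice $\sigma=1$ gives
\begin{equation}
A(T)\le C\gamma(T)\ln(2+T).
\label{crude}
\end{equation}
The logarithm disappears under a power-law bound. For $b>0$,
\begin{equation}
\gamma(T)\le aT^b\ \text{on }[1,\tau]\quad\Longrightarrow\quad A(T)\le C_b\,aT^b\ \text{on }[1,\tau].
\label{nolog}
\end{equation}
Indeed, $a\ge1$, so $\ln(2T)\le C_baT^b$. Iterate Eq.~(\ref{rec}) with $3\sigma=T/K$ and $K^b=8$ until $T<3K$, where $\delta\le3vK$.

We now show that downward deviations are costly, because they must affect many nearly independent routes at once. Parallel routes were used in Ref.~\cite{GH}. Here we average over a fan of them and apply Eq.~(\ref{chen}). Let $n\ge1$ and $J\ge1$ be integers with $2^{-J}t\le1$. Set $H_j=2^{-\omega j}H_0$, with $0\le\omega\le1$, and $A_j=A(2^{-j}t/n)$. We claim that, for $y>0$,
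\begin{equation}
P\Big[h_t\le vt-C\sum_{j=0}^J(H_j+nA_j)-y\Big]\le\exp\Big[-\frac{cy^2}{2^{-J}t+\sum_{j=0}^JA_j^3/H_j}\Big].
\label{fan}
\end{equation}

To see this, keep $[0,2^{-J}t]$ as one block and cut each interval $[2^{-j-1}t,2^{-j}t]$, $0\le j<J$, into $n$ equal blocks. Let $s_k$ be the division points and $T_k=s_{k+1}-s_k$; for the last point, repeat the preceding $T_k$. Let $g$ be piecewise linear, with $g(0)=0$ and $g(2^{-j}t)^2=2^{-j}tH_j$. Then $\int\dot g^2\le2\sum_jH_j$. Put $x_0=0$ and
\[
x_k=w\,g(s_k)+\sqrt{T_k}\,\zeta_k,
\]
with $w,\zeta_1,\zeta_2,\dots$ independent and uniform in the unit disc. Let $G$ be the average over $w$ and $\zeta$ of the sum of the tube free energies $L^{\rm in}_{T_k}(x_k,x_{k+1})$ of all blocks. For each $w$, Jensen's inequality gives
\[
h_t\ge\mathrm E_\zeta\sum_k\big\{L^{\rm in}_{T_k}(x_k,x_{k+1})+\ln[\pi T_{k+1}\,p_{T_k}(x_{k+1}-x_k)]\big\}.
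\]
Hence $h_t\ge G-C\sum_j(H_j+n)$. By Eq.~(\ref{second}), $\av G\ge vt-C\sum_jnA_j$.

Different blocks are independent, and the first one contributes at most $D2^{-J}t$ to $\Var\,G$. In a block of level $j$, the chords of two independent samples stay at distance at least $|w-w'|g(s_k)-3\sqrt{T_k}$. Their free energies are independent if this exceeds $2\rho+1$, which fails with probability at most $C(\rho^2+1)/g(s_k)^2$. We have $\rho^2\le CT_kA_j$, $\Var\,L^{\rm in}\le C\min(A_j^2,T_k)$ and $g(s_k)^2\ge nT_kH_j/2$. The block therefore contributes at most $CA_j^3/(nH_j)$. Since $G$ is convex, Eq.~(\ref{chen}) proves Eq.~(\ref{fan}).

Now we turn to upper bounds on the costs, which require fluctuations of size $\gamma$ to occur with a fixed probability. We prove this at record times, a device used in Ref.~\cite{BSS}. Fix $b>0$. Call $\tau$ \emph{regular} if
\[
\gamma(T)\le\Gamma(T/\tau)^b\quad\text{for }1\le T\le\tau,\qquad\text{where }\Gamma=\gamma(\tau).
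\]
Any maximizer of $\gamma(T)/T^b$ on an interval $[1,T_1]$ is regular. Constants may now depend on $b$. Assume that $\tau$ is regular and that $\Gamma\ge\Gamma_0$, a large constant. Then $\tau\ge c\Gamma^2$ is also large, and $\tau^b\le\Gamma$. With $\theta_0=2/\Gamma$,
\begin{equation}
1\le\theta_0\tau\Delta(\theta_0)\le\theta_0\tau\Delta(3\theta_0)\le C.
\label{reg}
\end{equation}
The first inequality follows from the definition of $\gamma(\tau)$. For the last one, $T=6^{-1/b}\tau$ has $\gamma(T)\le\Gamma/6$, so its minimizer obeys $\theta\ge3\theta_0$ and $T\Delta(\theta)\le\Gamma$. Equation~(\ref{low}) with $\sigma=\tau$, together with Eqs.~(\ref{up}) and (\ref{nolog}), gives
\begin{equation}
m_{h_T}(\theta_0)\ge vT+T\Delta(\theta_0)-C\Gamma\ln(T/\tau),\qquad T\ge3\tau.
\label{long}
\end{equation}

Fix $T^*\in[\tau/3,\tau]$ and a small $\kappa$, and take $\Gamma_0$ large enough that $\sigma=\kappa\tau\ge1$. Put $T=T^*-\sigma$ and tile the plane with squares of side $r$, where $r^2=\kappa^{1+b}\tau\Gamma\ge1$. Let $U_B=\int_Bdx\int dy\,Z_T(x,y)$ for the slab $[\sigma,T^*]$. Let $Y_B$ be the conditional mean of $h_{T^*}-vT^*$, for the polymer started at $x_B$, given the noise in that slab. Equations~(\ref{glue}) and (\ref{nolog}) give
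\begin{equation}
\ln U_B\le vT+Y_B+C\kappa^b\Gamma.
\label{box}
\end{equation}
Consider again $n$ periods, each made of a noiseless unit interval and a slab of duration $T$. Since $\int p_1(x-y)f(y)dy\le C\max_B\int_Bf$, the paths confined to a disc of radius $\rho$ satisfy
\begin{equation}
Z^{\rm in,off}\le\prod_{k=1}^n\big(C\max_BU_{B}^{(k)}\big).
\label{prod}
\end{equation}
The factors are independent, and each maximum runs over the at most $C(1+\rho^2/r^2)$ squares that meet the disc.

First take $\kappa\le1/12$, so that $T\ge\tau/4$. Take $n\ge12$ and $\rho^2=C_0n(T+1)\Gamma$. By Eq.~(\ref{tube}), confinement retains at least half of the $\theta_0$th moment. Equations~(\ref{off}), (\ref{reg}), (\ref{long}) and (\ref{prod}) give
\[
\ln\big\langle\max_B(e^{-vT}U_B)^{\theta_0}\big\rangle\ge\frac14-C\frac{\ln n}{n}-C\theta_0 .
\]
Fix $n$ and $\Gamma_0$ so that the right side is at least $1/8$. Then fix $\kappa$ so small that Eq.~(\ref{box}) implies $\av{\max_Be^{\theta_0Y_B}}\ge e^{1/16}$. The number of squares is bounded, and the $Y_B$ share the law of one variable $Y$. Thus $\av{(e^{\theta_0Y}-1)_+}\ge c$. Also $(e^x-1)_+\le x_+^{1/2}e^{3x/2}$, and $\av{e^{3\theta_0Y}}\le C$ by Eqs.~(\ref{up}) and (\ref{reg}). The Cauchy-Schwarz inequality gives $\av{Y_+}\ge c_1\Gamma$, uniformly in $T^*$. Since $\av Y\le0$, the case $T^*=\tau$ shows that
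\begin{equation}
W(\tau)\ge c_1\Gamma.
\label{width}
\end{equation}

Now keep $T^*$ and decrease $\kappa$ to a constant for which the error in Eq.~(\ref{box}) is at most $c_1\Gamma/4$. The new $Y$ is conditioned on more noise, so $\av{Y_+}\ge c_1\Gamma$ still holds. As $\av Y\le0$, also $\av{Y_-}\ge c_1\Gamma$. Equations~(\ref{second}) and (\ref{nolog}) give $\av{Y^2}\le C\Gamma^2$. By the Paley-Zygmund inequality, $Y\le-c_1\Gamma/2$ with probability at least $c$. Hence, for squares with $r^2\asymp\tau\Gamma$ and every $T$ with $T+1\in[\tau/3,\tau/2]$,
\begin{equation}
P(\ln U_B\le vT-c_1\Gamma/4)\ge c.
\label{depress}
\end{equation}

These estimates lead to the following bounds for $A(t)\le H\le t$. In all cases,
\begin{equation}
I_+\le CH,\qquad I_-\le CH^3.
\label{bare}
\end{equation}
If $\tau\le t$ is regular, $\Gamma\ge\Gamma_0$ and $H/t\le c_2\Gamma/\tau$ for a small constant $c_2$, then
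\begin{equation}
I_+\le CH/\Gamma,\qquad I_-\le C(H/\Gamma)^3.
\label{dressed}
\end{equation}
Note that $H\ge\gamma(t)\ge\Gamma$ in the second case.

Consider first the right tail. For $t_1\le t$ we have $h_t\ge h_{t_1}+\int\mu(dy)h'(y)$. By Eq.~(\ref{second}) and Markov's inequality, the last term exceeds $v(t-t_1)-C_1H$ with conditional probability at least $1/2$. It is thus enough to make $h_{t_1}\ge vt_1+(C_1+1)H$.

For Eq.~(\ref{bare}), take $t_1=H$ and confine the path to the unit disc. Jensen's inequality bounds $h_{t_1}$ below by $-Ct_1$ plus a centered Gaussian variable. Raising the noise on that disc by a constant supplies the required gain, with $\|u\|_2^2\le CH$ in (iv).

For Eq.~(\ref{dressed}), take $t_1=C_2\tau H/\Gamma$ with $C_2$ large, and $c_2\le1/C_2$. Equations~(\ref{reg}) and (\ref{long}) give $m_{h_{t_1}}(\theta_0)\ge vt_1+C_2H/4$. The Paley-Zygmund inequality for $e^{\theta_0h_{t_1}}$ shows that $h_{t_1}\ge vt_1+C_2H/4-\Gamma$ with probability at least
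\[
\tfrac14e^{-2\theta_0t_1\Delta(2\theta_0)}\ge\tfrac14e^{-CH/\Gamma}.
\]

For the left tail, let $F=\ln Z^{\rm in}$ for the disc with $\rho^2=C_3tH$ and $C_3$ large. The minimizer for $\gamma(t)$ has $t\Delta(\theta)\le H$ and $\theta H\ge1$. Chernoff's bound with Eqs.~(\ref{up}) and (\ref{tube}) shows that each of the events $F\le vt+2H$ and $Z^{\rm out}\le e^{vt-2H}$ has probability at least $1/2$. By (iii),
\[
P(h_t\le vt-H)\ge\tfrac12P(F\le vt-2H).
\]
Lowering $\eta$ by $4H/t$ on the disc lowers $F$ by $4H$, and takes $\|u\|_2^2\le C(H/t)^2t\rho^2\le CH^3$. This completes Eq.~(\ref{bare}).

For Eq.~(\ref{dressed}), divide $[0,t]$ into $n=\lceil2t/\tau\rceil$ equal periods. Impose the event in Eq.~(\ref{depress}) in every period and in every square that meets the disc. A similar use of small boxes appears in Refs.~\cite{GH,BGHK}. By (iii), the joint probability is at least $e^{-\Sigma}$, with
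\[
\Sigma=C\,\frac t\tau\,\frac{tH}{\tau\Gamma}.
\]
By Markov's inequality, restoring the noise in the unit intervals multiplies the partition function by at most $2e^{Dn/2}$ with conditional probability at least $1/2$. Equation~(\ref{prod}) then gives
\[
P(F\le vt-H')\ge\tfrac12e^{-\Sigma},\qquad H'=c_1\Gamma n/8,
\]
provided $\Gamma_0$ is large. For small $c_2$ we have $H'\ge2H$, so this event lowers the height more than needed. We recover the excess cost with (ii). The function $\Phi^{-1}(P(F\le y))$ is at least $-C\sqrt\Sigma$ at $y=vt-H'$, and at least $0$ at $y=vt+2H$. By concavity it is at least $-C\sqrt\Sigma\,H/H'$ at $y=vt-2H$. Therefore
\[
I_-\le C+C\Sigma(H/H')^2\le C(H/\Gamma)^3,
\]
which completes Eq.~(\ref{dressed}).

Result 1 follows once we show that $1+I_+$ and $1+I_-$ equal $1+N$ and $(1+N)^3$ up to factors $t^{o(1)}$, uniformly in $H$. Write $\ell=\ln t$. The lower bound on $I_+$ is Eq.~(\ref{pluslow}). For the lower bound on $I_-$ we may assume $N\ge\ell^6$. In Eq.~(\ref{fan}) take
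\[
n=\lfloor N/\ell^6\rfloor,\quad \omega=0,\quad H_0=H/\ell^2,\quad J=\lceil3\log_2t\rceil,\quad y=H/2.
\]
Equation~(\ref{sqrt}) gives $n\gamma(t/n)\le H\sqrt{n/N}\le H/\ell^3$. By Eq.~(\ref{crude}), $\sum_j(H_j+nA_j)\le CH/\ell$ and $A_j\le C\ell^4H/N$. Also $2^{-J}t\le1/H\le H^2/N^3$, because $N\le H\le t$. Hence $I_-\ge cN^3/\ell^{15}$.

For the upper bounds we may assume $H\ge A(t)$. Indeed, the costs increase with $H$, and $N\le C\ell^2$ at $H=A(t)$ by Eqs.~(\ref{sqrt}) and (\ref{crude}). Put $T=t/N\le t$, so that $\gamma(T)=H/N$, and fix a small $b$. If $\gamma(T)\le t^{3b}$, Eq.~(\ref{bare}) gives $I_+\le Ct^{3b}N$ and $I_-\le Ct^{9b}N^3$. Otherwise $T\ge ct^{6b}$, and we let $\tau$ maximize $\gamma(T')/T'^{\,b}$ on $[1,Tt^{-b}]$. Equation~(\ref{sqrt}) gives
\[
\Gamma\ge t^{-2b}\gamma(T)\ge t^b,\qquad \Gamma/\tau\ge t^{b/2}\gamma(T)/T=t^{b/2}H/t.
\]
Thus Eq.~(\ref{dressed}) applies, and $I_+\le Ct^{2b}N$ and $I_-\le Ct^{6b}N^3$. Since $b$ is arbitrary, Eq.~(\ref{R1}) is proved.

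For Result 2, note that $\beta\le1/2$ because $W^2\le Dt$. We first show that the growth law fixes $\gamma$. Let $\tau$ maximize $\gamma(T')/T'^{\,\beta}$ on $[1,T]$. Either $\Gamma<\Gamma_0$, or Eq.~(\ref{width}) gives $\Gamma\le C\tau^\beta$. In both cases $\gamma(T)\le CT^\beta$, and then $A(T)\le CT^\beta$ by Eq.~(\ref{nolog}). Conversely, Eqs.~(\ref{second}) and (\ref{rec}) with $3\sigma=T/K$ give
\[
cT^\beta\le W(T)\le C\gamma(T)\ln(3K)+C(T/K)^\beta+C\ln T.
\]
Choosing $K$ large, we conclude that $\gamma(T)\asymp A(T)\asymp T^\beta$ for $T\ge1$. In particular $|\av{h_t}-vt|\le CW$. For $H=sW$, with $s\ge s_0$ fixed and $t$ large, we get $N\asymp s^{1/(1-\beta)}$ and $A(t)\le H\le t$.

Let $\epsilon$ be a small constant and take $s_0$ large. In Eq.~(\ref{fan}) choose
\[
n=\lfloor\epsilon N\rfloor,\quad \omega=\beta,\quad H_0=\epsilon H,\quad J=\lceil\log_2t\rceil,\quad y=H/2.
\]
Now $A_j\le C(2^{-j}t/n)^\beta+C$, so the sums are dominated by geometric series. For large $t$,
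\[
\sum_j(H_j+nA_j)\le C\epsilon^{1-\beta}H+Cn\ln t,\qquad 1+\sum_jA_j^3/H_j\le C_\epsilon H^2/N^3 .
\]
This gives $I_-\ge cN^3$, and Eq.~(\ref{pluslow}) bounds $I_+$ below. For the opposite bounds, let $\tau$ maximize $\gamma(T')/T'^{\,\beta/2}$ on $[1,\epsilon t/N]$. Since $\gamma(T')\asymp T'^{\,\beta}$, we have $\tau\ge c\epsilon t/N$ and $\Gamma\ge c_\epsilon H/N$. Equation~(\ref{sqrt}) gives $\Gamma/\tau\ge\epsilon^{-1/2}H/t$. Equation~(\ref{dressed}) yields $I_+\le CN$ and $I_-\le CN^3$, which proves Eq.~(\ref{R2}).

Finally, we consider the skewness. The variables $\chi_t=(h_t-\av{h_t})/W$ have uniformly bounded exponential moments near the origin, by Eq.~(\ref{chen}) and by Eq.~(\ref{up}) with $\theta=1/\gamma(t)$. Every sequence of times tending to infinity thus has a subsequence along which $\chi_t$ converges, with all moments, to some $\chi$ of mean $0$ and variance $1$. By (ii), $\chi$ is distributed as $\psi(z)$, with $z$ standard normal and $\psi$ convex and nondecreasing. By Eq.~(\ref{R2}), $\chi$ is not Gaussian.

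We finish with van Zwet's sign-change argument \cite{vanZwet}; see also Ref.~\cite{Valettas} for convex functions of Gaussian vectors. Let $R(x)=\Phi(x)-P(\chi\le x)$. Then $R\le0$ on the interval where $\psi(x)\le x$, and $R\ge0$ elsewhere. Equality of the first two moments means $\int R=\int xR=0$. If $R$ changed sign at most once, it would vanish, and $\chi$ would be Gaussian. So the interval is bounded, say $[x_1,x_2]$, and
\[
\av{\chi^3}=3\int(x-x_1)(x-x_2)R(x)\,dx>0.
\]
Every subsequential limit of $S(t)$ is therefore positive, and Result 2 is proved.

These results sharpen the comparison of distributions made in Ref.~\cite{Almeida}. With $\beta=0.241$ \cite{HHT}, the tail exponents in Eq.~(\ref{R2}) are $1.32$ and $3.95$. A generalized Gumbel law has $I_+$ linear in $s$ and $I_-$ exponential in $s$. It may fit the central part of the HD well, but it fails in both tails for every value of its parameter.

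Under the same growth law, the asymmetry also appears in extremal heights. Take $M$ points with separations much larger than $t^{(1+\beta)/2}$. By Eq.~(\ref{tube}), their polymers can be confined to well-separated discs with vanishing error, so their heights become independent as $t\to\infty$. For large $M$, with probability close to one, the highest point then lies above $vt$ by an amount of order $W(\ln M)^{1-\beta}$. The lowest lies below $vt$ by an amount of order $W(\ln M)^{(1-\beta)/3}$.

The scope of the two results differs. Result 1 is unconditional, but its factor $t^{\varepsilon}$ makes it informative only when the costs grow as a power of $t$. Result 2 reaches the scaled HD, but it assumes the growth law of the roughness. We do not determine $\beta$, the tail amplitudes or the local roughness distribution. Nor do we prove that the limiting HD is unique.

In summary, the two tails of the $2+1$-dimensional KPZ height distribution are governed by a single scale function, and their costs are related by a cube law at every coupling. Power-law growth of the roughness alone fixes both tail exponents and forces a positive skewness. The cube law contains no fitted exponent, and it gives an analytical benchmark for a distribution that experiments have so far compared with simulations.

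\end{document}
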